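\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\P{\mathbb P}
\newcommand{\LB}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Regular Hessenberg varieties and toric varieties]{Regular Hessenberg varieties and toric varieties\\ associated to partitioned polytopes}
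\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe and Zeng found a morphism from the Peterson variety to a toric orbifold which is an isomorphism on rational cohomology. We extend their theorem, with the exact condition on the coefficient ring, to all regular Hessenberg varieties for the same Hessenberg space in all Lie types. This is a case of a theorem on closures of regular centralizers in normal projective compactifications of reductive groups. We show that no such morphism exists for any larger Hessenberg space. For a simple group, we also determine the primes $p$ for which some morphism from the Peterson variety to a complete toric variety is an isomorphism on mod $p$ cohomology.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a semisimple algebraic group of adjoint type over $\C$ and $B$ a Borel subgroup, with Lie algebras $\mathfrak g$ and $\mathfrak b$. An element $x\in\mathfrak g$ and a Hessenberg space $H$, that is, a $B$-stable subspace with $\mathfrak b\subseteq H\subseteq\mathfrak g$, determine the Hessenberg variety
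\[
 \Hess(x,H)\coloneqq\{gB\in G/B\mid \Ad_{g^{-1}}x\in H\}.
\]
Let $H_0$ be the sum of $\mathfrak b$ and the negative simple root spaces. For regular $x$, the varieties $\Hess(x,H_0)$ range from the toric variety of Weyl chambers ($x$ semisimple) to the Peterson variety ($x$ nilpotent). Abe and Zeng (\cite[Theorem~6.4]{AZ}) constructed a morphism from the Peterson variety to a toric orbifold $X(\Sigma)$, and they proved that it is an isomorphism on rational cohomology.

An abstract isomorphism of this kind is known for every regular $x$. Let $K$ be the set of simple roots of the centralizer of the semisimple part of $x$, and let $W_K$ be its Weyl group. Let $P$ be the weight polytope of a regular weight, and let $P_K$ be its intersection with the dominant chamber of $W_K$. The associated toric varieties satisfy
\begin{equation}\label{eq:intro}
 H^*(\Hess(x,H_0);\Q)\cong H^*(X(P);\Q)^{W_K}\cong H^*(X(P_K);\Q).
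\end{equation}
The first isomorphism is due to B\u{a}libanu--Crooks (\cite{BC}). The second was proved by Horiguchi--Masuda--Shareshian--Song (\cite{HMSS}) in classical types. It holds in general by the isomorphism $X(P)/W_K\cong X(P_K)$ of Crowley--Gong--Simpson (\cite{CGS}, cf.\ \cite{GHL}). Recently, Abe and Zeng (\cite{AZdiv}) constructed in type A Cartier divisors on $\Hess(x,H_0)$ which correspond to one family of facets of $P_K$. To our knowledge, the literature contains no morphism realizing \eqref{eq:intro} when $x$ is neither semisimple nor nilpotent.

In this paper, we construct for every regular $x$ a finite morphism
\[
 \Psi\colon\Hess(x,H_0)\to X(P_K)
\]
of degree $|W_K|$. We prove that \emph{$\Psi^*$ is an isomorphism with coefficients in a commutative ring $R$ if and only if $|W_K|$ is invertible in $R$} (Corollary~\ref{cor:main}). Our starting point is B\u{a}libanu's description (\cite{Ba1,Ba2}) of $\Hess(x,H_0)$ as the closure of the centralizer of $x$ in the wonderful compactification. Our main theorem (Theorem~\ref{thm:main}) treats this closure in \emph{any} normal projective equivariant compactification of \emph{any} connected reductive group. In that generality Poincar\'e duality fails and odd cohomology occurs, so the argument of \cite{AZ} does not apply. We compare the two varieties stratum by stratum instead.

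We then show how far such a statement can go. First, the Hessenberg space cannot be enlarged: \emph{for $x$ regular and $H\supseteq H_0$, there is a morphism from $\Hess(x,H)$ to a complete toric variety inducing an isomorphism on rational cohomology if and only if $H=H_0$} (Theorem~\ref{thm:converse}).

Second, other morphisms can hardly improve the coefficients. Let $G$ be simple, and let $C_K$ be the Cartan matrix of $K$. \emph{If a morphism from $\Hess(x,H_0)$ to a complete toric variety is an isomorphism on mod $p$ cohomology, then $p$ does not divide $|W_K|/\det C_K$. For the Peterson variety, this condition is also sufficient for such a morphism to exist} (Theorem~\ref{thm:primes}). Thus $\Psi$ is best possible at $p$ unless $K$ has a component of type $A_{p-1}$. In that exceptional situation, we determine the best possible result only for nilpotent $x$.

\section{Notations}
Unless otherwise stated, $G$ is a connected reductive group over $\C$ of rank $n$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $W$ be the Weyl group, $Z$ the center, $\Lambda=\Hom(T,\C^\times)$, and $\Lambda^+$ the set of dominant weights. The simple roots are $\alpha_i$ $(i\in I)$, and we fix non-zero vectors $e_i\in\mathfrak g_{\alpha_i}$ and $f_i\in\mathfrak g_{-\alpha_i}$. Varieties are reduced, and toric varieties are normal.

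For $J\subseteq I$, let $L_J$ be the standard Levi subgroup, $Z_J$ its center, $W_J$ its Weyl group with longest element $w_J$, and $C_J$ its Cartan matrix. Put $Q_J=L_JB$ and $e_J=\sum_{j\in J}e_j$. The centralizer of $e_J$ in $L_J$ is $Z_J\times N_J$, where $N_J\subseteq U$ is isomorphic to $\C^{|J|}$. We write $e$, $N$, $C$, $w_0$ for $e_I$, $N_I$, $C_I$, $w_I$. A dot denotes a representative of an element of $W$. Since the simple roots form a basis of the character lattice of $T/Z$, we have
\begin{equation}\label{eq:center}
 Z_J=Z\cdot Z_J^\circ .
\end{equation}

Every regular element of $\mathfrak g$ is conjugate to one of the form
\begin{equation}\label{eq:x}
 x=s+e_K,\qquad\text{where $s\in\mathfrak t$ has centralizer $L_K$}.
\end{equation}
Its centralizer is $G_x=Z_K\times N_K$. On any partial flag variety, the vector field of $x$ has finitely many zeros, and that of $e$ has exactly one. For $x$ as in \eqref{eq:x} and $H\supseteq H_0$, we use the following known facts.
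\begin{itemize}
\item[(H1)] $\Hess(x,H)$ is irreducible of dimension $\dim H/\mathfrak b$, its Betti numbers are palindromic, and its intersections with the Schubert cells pave it by affine spaces (\cite{Pr13,Pr18}).
\item[(H2)] The scheme defined by $\Ad_{g^{-1}}x\in H$ is reduced (\cite[Sect.~3]{AFZ}).
\item[(H3)] The restriction $H^*(G/B;\Q)\to H^*(\Hess(e,H);\Q)$ is surjective (\cite[Theorem~1.1]{AHMMS}).
\end{itemize}

For $\lambda\in\Lambda$, let $\LB_\lambda$ be the line bundle on $G/B$ whose sections are the functions with $\sigma(gb)=\lambda(b)\sigma(g)$. We denote its first Chern class by $\lambda$. For $gB\in\Hess(x,H_0)$, let $q_i(g)$ be the coefficient of $f_i$ in $\Ad_{g^{-1}}x$. This defines a section $q_i$ of $\LB_{\alpha_i}$ over $\Hess(x,H_0)$.

For $\lambda\in\Lambda^+$, let $V(\lambda)$ be the irreducible representation with highest weight vector $v_\lambda$. For an endomorphism $A$ of $V(\lambda)$, let $\Delta_\lambda(A)$ be the coefficient of $v_\lambda$ in the weight decomposition of $Av_\lambda$. As a function on $G$, it is determined by $\Delta_\lambda(u^-tu)=\lambda(t)$ on $U^-TU$. Hence $\Delta_{\lambda+\mu}=\Delta_\lambda\Delta_\mu$ on $G$, and these functions are compatible with Levi subgroups and central quotients.

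\section{Toric varieties associated to partitioned polytopes}
In this section, we describe the target of our morphism. Let $P\subset\Lambda\otimes\R$ be a $W$-stable rational polytope of dimension $n$, and set
\[
 P_K\coloneqq\{\mu\in P\mid\langle\mu,\alpha_k^\vee\rangle\ge0\ (k\in K)\}\qquad(K\subseteq I).
\]
For a face $F$ of $P$, let $b_F$ be the average of its vertices. Replacing $P$ by a multiple, we assume throughout that all $b_F$ lie in $\Lambda$ and that all $P_K$ are normal lattice polytopes. The toric variety $X(P_K)$ is the closure of $T$ embedded in projective space by $t\mapsto[\lambda(t)]_{\lambda\in P_K\cap\Lambda}$.

We call a face $F$ of $P$ \emph{dominant} if it is the set on which some dominant cocharacter attains its maximum. This includes $F=P$. For such a face, let $\Lambda_F$ be the lattice of elements of $\Lambda$ parallel to $F$, and put
\[
 J=J(F)\coloneqq\{j\in I\mid\alpha_j\in\Lambda_F\},\qquad
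 T_F\coloneqq\bigcap_{\mu\in\Lambda_F}\ker\mu,\qquad G_F\coloneqq L_J/T_F .
\]
Then $G_F$ is a connected reductive group with character lattice $\Lambda_F$ and simple roots $\alpha_j$ $(j\in J)$. Let $\Lambda_F^+$ be its set of dominant weights. We define
\[
 X_F\coloneqq\{[p_\lambda]\in X(P_I)\mid p_{b_F}\ne0,\ p_\lambda=0\text{ for }\lambda\notin F\},
\]
which makes sense by the first claim of the next lemma.

\begin{lemma}\label{lem:XF}
For a dominant face $F$, the weight $b_F$ is dominant and fixed by $W_J$. We have $X_F\cong\Spec\C[\Lambda_F^+]$, where $p_\lambda/p_{b_F}$ corresponds to $\chi^{\lambda-b_F}$. The subsets $X_F$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\gamma$ be a dominant cocharacter defining $F$. It is fixed by $W_J$, so $W_J$ preserves $F$ and fixes $b_F$. If $\mu\in F$ and $\langle\mu,\alpha_i^\vee\rangle<0$, then $\langle s_i\mu,\gamma\rangle\ge\langle\mu,\gamma\rangle$. Hence $s_i\mu\in F$, and so $i\in J$. Thus the face $F\cap P_I$ of $P_I$ is cut out of $F$ by the inequalities for $j\in J$ alone. In particular, it contains $b_F$.

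The set $X_F$ is an affine open subset of the orbit closure attached to $F\cap P_I$. Its coordinate ring is generated by the $\chi^{\lambda-b_F}$ with $\lambda\in F\cap P_I\cap\Lambda$, and these exponents lie in $\Lambda_F^+$. Conversely, let $\mu\in\Lambda_F^+$. Since $b_F$ is in the relative interior of $F$, we have $mb_F+\mu\in m(F\cap P_I)$ for large $m$. By normality, $\mu$ is a sum of such exponents.

Finally, if $X_F$ meets $X_{F'}$, then $b_F\in F'$ and $b_{F'}\in F$, so $F=F'$.
\end{proof}

\section{Closures of regular centralizers}
In this section, we describe the source of our morphism and stratify it.

\subsection{Compactifications of $G$}
Let $V\coloneqq\bigoplus_{\lambda\in P_I\cap\Lambda}V(\lambda)$. Its set of weights is $P\cap\Lambda$. Let $\overline G$ be the closure of $G$ in $\P(\bigoplus_\lambda\End V(\lambda))\subseteq\P(\End V)$. As $P$ varies, these are all the normal projective $G\times G$-equivariant compactifications of $G$ (\cite{AB,Ti}). For regular $x$, we set
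\[
 Y_x(P)\coloneqq\text{the closure of $G_x$ in $\overline G$}.
\]

\begin{lemma}\label{lem:Levi}
For $x$ as in \eqref{eq:x}, the variety $Y_x(P)$ is isomorphic to the variety $Y_{e_K}(P)$ formed for the group $L_K$, by a map which is the identity on $G_x$.
\end{lemma}

\begin{proof}
The highest weights of $V$ as an $L_K$-module lie in $P_K\cap\Lambda$. Every $\mu\in P_K\cap\Lambda$ occurs, because it is an extremal weight of a summand of $V$, and the extremal vector is killed by all $e_k$ $(k\in K)$. Hence the linear span of $L_K$ in $\End V$ is the sum of the endomorphism algebras of the irreducible $L_K$-modules indexed by $P_K\cap\Lambda$. So the closure of $L_K$ in $\overline G$ is the compactification of $L_K$ attached to $P$. It remains to note that $G_x$ is the centralizer of $e_K$ in $L_K$.
\end{proof}

\subsection{Regular Hessenberg varieties}
The next result is due to B\u{a}libanu (\cite{Ba1,Ba2}). We include a proof in our coordinates.

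\begin{proposition}\label{prop:Hess}
Let $G$ be semisimple of adjoint type, and let $P=\conv(W\lambda)$ for a regular dominant weight $\lambda$. Then $Y_x(P)\cong\Hess(x,H_0)$ for every regular $x$.
\end{proposition}

\begin{proof}
Put $f=\sum_if_i$. By Kostant (\cite{Ko63}, \cite[Theorem~1.2]{Ko78}), there is an affine subspace $\mathcal S\subseteq f+\mathfrak b$ which meets each regular orbit once and for which the action map $U\times\mathcal S\to f+\mathfrak b$ is an isomorphism. We may assume $x\in\mathcal S$. Then $G_x\cap B$ is trivial, since $G$ is adjoint.

For $gB\in\Hess(x,H_0)$, write $\Ad_{g^{-1}}x=\sum_iq_if_i+y_0+\sum_{\alpha>0}y_\alpha$ with $y_0\in\mathfrak t$ and $y_\alpha\in\mathfrak g_\alpha$. Put $q^\mu=\prod_iq_i^{m_i}$ for $\mu=\sum_im_i\alpha_i$. Let $u\in U$ be the element with
\[
 \Ad_u\Big(f+y_0+\sum_{\alpha>0}q^\alpha y_\alpha\Big)\in\mathcal S,
\]
and let $\tau\in\End V$ act on each weight space $V_\nu$ by $q^{\lambda-\nu}$. Both depend regularly on $g$. Since $g\tau u^{-1}v_\lambda=gv_\lambda\ne0$, we obtain a morphism $\iota(g)\coloneqq[g\tau u^{-1}]\in\P(\End V)$.

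Suppose that all $q_i$ are non-zero, and take $t\in T$ with $\alpha_i(t)=q_i$. Then $\tau$ is a multiple of $t^{-1}$, and $\Ad_{utg^{-1}}x\in\mathcal S$. Hence $\iota(g)=gt^{-1}u^{-1}$ is the unique element of $G_x\cap gB$. Such $g$ are dense by (H1). Therefore $\iota$ descends to a morphism $\Hess(x,H_0)\to Y_x(P)$. Its image is closed and contains $G_x$, so it is surjective. The morphism $[A]\mapsto[Av_\lambda]\in G/B\subseteq\P(V(\lambda))$ is its inverse.
\end{proof}

\subsection{A stratification}
By Lemma~\ref{lem:Levi}, it is enough to study $x=e$. We consider the closed subset
\[
 Y'\coloneqq\{[A]\in\overline G\mid eA=Ae\}\supseteq Y_e(P),
\]
which will turn out to equal $Y_e(P)$. For a dominant face $F$, let $\epsilon_F$ be the $T$-equivariant projection of $V$ onto $V_F\coloneqq\bigoplus_{\nu\in F}V_\nu$, and set
\[
 Y_F\coloneqq\{[A]\in Y'\mid A(V)=V_F\}.
\]
Write $\Ad_{\dot w_0^{-1}}e=\sum_{i\in I}e_i^-$ with $0\ne e_i^-\in\mathfrak g_{-\alpha_i}$, and put $e_J^-=\sum_{j\in J}e_j^-$. Choose $\dot w_J\in L_J$ so that $\Ad_{\dot w_J}e_J^-=e_J$.

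\begin{proposition}\label{prop:strata}
The set $Y'$ is the disjoint union of the $Y_F$. For $J=J(F)$, the centralizer $(Z_J/T_F)\times N_J$ of $e_J$ in $G_F$ is isomorphic to $Y_F$ by $g\mapsto[g\dot w_J\epsilon_F\dot w_0^{-1}]$.
\end{proposition}

\begin{proof}
A point $[A]\in\overline G$ is the limit at $t=0$ of an element of $G(\C((t)))$. By the Cartan decomposition, this element lies in $G(\C[[t]])\gamma(t^{-1})G(\C[[t]])$ for a dominant cocharacter $\gamma$. Hence we may write $A=g\epsilon_Fh$, where $g,h\in G$ and $F$ is the face defined by $\gamma$.

The stabilizer $Q$ of $V_F$ contains $B$, and the stabilizer $Q'$ of $\ker\epsilon_F$ contains $B^-$. Suppose that $[A]\in Y'$. Then the image and the kernel of $A$ are $e$-stable, so $gQ\in G/Q$ and $h^{-1}Q'\in G/Q'$ are zeros of $e$. By uniqueness of the zero, $g\in Q$ and $h\dot w_0\in Q'$. In particular, $[A]\in Y_F$.

The group $L_J$ centralizes $\gamma$, so it commutes with $\epsilon_F$. Let $i\notin J$. No two weights in $F$ differ by $\alpha_i$. Hence a root vector for $\pm\alpha_i$ which preserves $V_F$ acts on it by zero, and one which preserves $\ker\epsilon_F$ acts on $V/\ker\epsilon_F$ by zero. Each of $Q$ and $Q'$ is generated by $T$ and root subgroups for roots $\pm\alpha_i$ $(i\in I)$. We conclude that
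\[
 Q\epsilon_FQ'\subseteq L_J\epsilon_F,\qquad e\epsilon_F=e_J\epsilon_F,\qquad\epsilon_Fe_I^-=\epsilon_Fe_J^- .
\]
Thus $A=l\epsilon_F\dot w_0^{-1}$ for some $l\in L_J$. Conversely, any endomorphism of this form defines a point of $\overline G$, and it commutes with $e$ if and only if $e_J-\Ad_le_J^-$ acts by zero on $V_F$.

The differences of the weights of $V_F$ generate $\Lambda_F$. So the kernel of $G_F\to\mathrm{PGL}(V_F)$ is a normal subgroup meeting the maximal torus trivially, and this homomorphism is a closed embedding. The above condition is therefore $\Ad_le_J^-=e_J$, that is, $l\in(Z_J\times N_J)\dot w_J$. The claim follows.
\end{proof}

\section{A morphism from $Y_x(P)$ to $X(P_K)$}
In this section, we construct $\Psi$ and prove the main theorem.

\subsection{The affine case}
For any representative $\dot w_0$, we define
\[
 \psi_G\colon G_e=Z\times N\to\Spec\C[\Lambda^+],\qquad(\psi_G^*\chi^\lambda)(g)=\Delta_\lambda(g\dot w_0).
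\]
This map is $Z$-equivariant. When $G$ is simply connected and semisimple, its restriction to $N$ is
\begin{equation}\label{eq:delta}
 \delta=(\delta_i)_{i\in I}\colon N\to\C^I,\qquad\delta_i(u)=\Delta_{\varpi_i}(u\dot w_0),
\end{equation}
where the $\varpi_i$ are the fundamental weights. We prove in the Appendix (Lemma~A) that $\delta$ is finite and surjective of degree $|W|/\det C$.

\begin{lemma}\label{lem:affine}
The map $\psi_G$ is finite and surjective of degree $|W|$. If $|W|$ is invertible in a commutative ring $R$, then it induces an isomorphism
\[
 H_c^*(\Spec\C[\Lambda^+];R)\to H_c^*(G_e;R)^Z .
\]
\end{lemma}

\begin{proof}
Let $G_{sc}$ be the simply connected cover of the derived group, and let $\Gamma$ be the kernel of $Z^\circ\times G_{sc}\to G$. The center of $G_{sc}$ has order $\det C$, so $|\Gamma|\cdot|Z/Z^\circ|=\det C$. Changing $\dot w_0$ composes $\psi_G$ with a translation by $T$, so we may assume that $\dot w_0$ comes from $G_{sc}$. On the identity component of $G_e$, the map $\psi_G$ is then
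\[
 Z^\circ\times N\xrightarrow{\ \mathrm{id}\times\delta\ }Z^\circ\times\C^I\longrightarrow(Z^\circ\times\C^I)/\Gamma=\Spec\C[\Lambda^+].
\]
This gives the first claim.

Both $\deg\delta$ and $|\Gamma|$ divide $|W|$. Since $N\cong\C^I$, the first arrow is an isomorphism on $H_c^*(-;R)$ by the K\"unneth formula. The group $\Gamma$ acts through a connected torus, hence trivially on $H_c^*$. So the second arrow is also an isomorphism, by transfer. Finally, $Z$ acts on $\Spec\C[\Lambda^+]$ through $T$, so the image of $\psi_G^*$ consists of $Z$-invariants. Restriction identifies these invariants with $H_c^*(Z^\circ\times N;R)$.
\end{proof}

\subsection{Construction of the morphism $\Psi$}

\begin{proposition}\label{prop:Psi}
We have $Y'=Y_e(P)$, and
\[
 \Psi([A])\coloneqq[\Delta_\lambda(A\dot w_0)]_{\lambda\in P_I\cap\Lambda}
\]
defines a finite surjective $Z$-equivariant morphism $Y_e(P)\to X(P_I)$. Moreover, $X(P_I)=\bigsqcup_FX_F$ and $\Psi^{-1}(X_F)=Y_F$, and the map $Y_F\to X_F$ is $\psi_{G_F}$.
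\end{proposition}

\begin{proof}
Let $A=g\dot w_J\epsilon_F\dot w_0^{-1}$ with $g\in Z_J\times N_J$. Then $\Delta_\lambda(A\dot w_0)$ equals $\Delta_\lambda(g\dot w_J)$ for $\lambda\in F$, and it is zero otherwise. As $b_F$ is fixed by $W_J$, the function $\Delta_{b_F}$ restricts to a character of $L_J$, so it does not vanish there. Thus $\Psi$ is defined on all of $Y'$. The ratio $\Delta_\lambda/\Delta_{b_F}$ is the function $\Delta_{\lambda-b_F}$ of the group $G_F$. By Lemma~\ref{lem:XF}, this means that $\Psi$ maps $Y_F$ to $X_F$ by $\psi_{G_F}$.

The morphism $\Psi\colon Y'\to X(P_I)$ is a linear projection without base points, so it is finite. It is clearly $Z$-equivariant. The image of $Y_e(P)$ is closed and contains the dense set $X_P=\psi_G(G_e)$, so it is all of $X(P_I)$. Hence the disjoint sets $X_F$ cover $X(P_I)$, and $\Psi^{-1}(X_F)=Y_F$.

It also follows that $Y_e(P)\cap Y_F$ maps onto $X_F$. Since $\dim X_F=\dim Y_F$, the set $Y_e(P)$ contains a component of $Y_F$. By \eqref{eq:center}, the group $Z$ permutes these components transitively, and it preserves $Y_e(P)$. Therefore $Y_F\subseteq Y_e(P)$ for all $F$.
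\end{proof}

For $x$ as in \eqref{eq:x}, we apply this to $L_K$. By Lemma~\ref{lem:Levi}, we obtain a morphism
\[
 \Psi\colon Y_x(P)\to X(P_K).
\]
On the dense subset $G_x$, it is given by $g\mapsto[\Delta_\mu(g\dot w_K)]_{\mu\in P_K\cap\Lambda}$, where the $\Delta_\mu$ are taken for the group $L_K$.

\subsection{Induced ring homomorphism}

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group, and let $x$ be as in \eqref{eq:x}. The morphism $\Psi\colon Y_x(P)\to X(P_K)$ is finite and surjective of degree $|W_K|$. If $|W_K|$ is invertible in a commutative ring $R$, then
\[
 \Psi^*\colon H^*(X(P_K);R)\to H^*(Y_x(P);R)^Z
\]
is a ring isomorphism. If $G_x$ is connected, then $Z$ acts trivially on the cohomology, and $\Psi^*$ is an isomorphism if and only if $|W_K|$ is invertible in $R$.
\end{theorem}

\begin{proof}
By \eqref{eq:center}, the groups $Z$ and $Z_K$ have the same invariants in cohomology. So we may replace $G$ by $L_K$ and assume $x=e$. The first claim follows from Proposition~\ref{prop:Psi} and Lemma~\ref{lem:affine}.

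Enumerate the dominant faces $F_1,\dots,F_m$ by non-decreasing dimension. Let $Y_k$ and $X_k$ be the unions of the first $k$ strata of $Y_e(P)$ and $X(P_I)$. A point $[A]$ in the closure of $Y_F$ satisfies $A(V)\subseteq V_F$, so $Y_k$ is closed. Hence $X_k=\Psi(Y_k)$ is closed as well. Thus $\Psi$ induces a map from the long exact sequence
\[
 \cdots\to H_c^j(X_{F_k};R)\to H^j(X_k;R)\to H^j(X_{k-1};R)\to\cdots
\]
to the corresponding sequence for $Y_k$. The group $Z\subseteq T$ acts trivially on the first sequence. It acts on the second through $Z/Z^\circ$, whose order divides $|W|$. If $|W|$ is invertible in $R$, the invariants of the second sequence therefore form an exact sequence.

By \eqref{eq:center}, the group $Z$ and the center of $G_F$ have the same invariants in $H_c^*(Y_F;R)$. So Lemma~\ref{lem:affine} for $G_F$ gives $H_c^*(X_F;R)\cong H_c^*(Y_F;R)^Z$. The second claim now follows from the five lemma by induction on $k$.

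If $G_x$ is connected, then it acts trivially on cohomology, and $Y_x(P)$ is irreducible. In degree $2n$, the map $\Psi^*$ is then multiplication by $|W_K|$ on $R$. This proves the last claim.
\end{proof}

When $G$ is adjoint, $G_x$ is connected by \eqref{eq:center}. Hence Proposition~\ref{prop:Hess} gives the following.

\begin{corollary}\label{cor:main}
Let $G$ be semisimple of adjoint type, and let $P$ be the weight polytope of a regular weight. For every regular $x$, there is a finite surjective morphism $\Psi\colon\Hess(x,H_0)\to X(P_K)$ of degree $|W_K|$. It induces an isomorphism on $H^*(-;R)$ if and only if $|W_K|$ is invertible in $R$.
\end{corollary}

\begin{remark}
For $K=I$, the target in Corollary~\ref{cor:main} is the orbifold $X(\Sigma)$ of \cite{AZ} (see \cite{AGZ}). Up to a torus translation, $\Psi$ is the morphism of Abe and Zeng. Indeed, in their coordinates both maps send a point $u\dot w_0B$ $(u\in N)$ of the dense cell to $[\delta(u);1,\dots,1]$.
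\end{remark}

\begin{remark}
Together with \cite{CGS}, Theorem~\ref{thm:main} shows that $H^*(Y_x(P);R)^Z\cong H^*(X(P);R)^{W_K}$ whenever $|W_K|$ is invertible in $R$. This extends the first isomorphism of \eqref{eq:intro} to all $P$.
\end{remark}

\section{Larger Hessenberg spaces}
In this section, $G$ is semisimple of adjoint type, and cohomology has rational coefficients. Our goal is the following.

\begin{theorem}\label{thm:converse}
Let $x$ be regular and $H\supseteq H_0$. There is a morphism from $\Hess(x,H)$ to a complete toric variety inducing an isomorphism on rational cohomology if and only if $H=H_0$.
\end{theorem}

The assumption $H\supseteq H_0$ loses nothing. In general, put $J=\{i\mid f_i\in H\}$. Then $\Hess(x,H)$ maps to the finite set of zeros of $x$ in $G/Q_J$, and the fibers are varieties of the above kind for $L_J$.

\subsection{Two lemmas on toric varieties}

\begin{lemma}\label{lem:simplicial}
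Let $x$ be regular and $H\supseteq H_0$. Let $\varphi$ be a morphism from $Y=\Hess(x,H)$ to a complete toric variety $X$ such that $\varphi^*$ is an isomorphism. Then $X$ is simplicial, and $\varphi$ is finite and surjective.
\end{lemma}

\begin{proof}
Comparing top degrees, we see that $X$ and $Y$ have the same dimension $d$. A curve in $Y$ has a non-zero homology class, so it is not contracted. Hence $\varphi$ is finite and surjective.

Let $r$ be the number of components of the toric boundary $\partial X$. The exact sequence
\[
 H^{2d-2}(X)\to H^{2d-2}(\partial X)\to H_c^{2d-1}((\C^\times)^d)
\]
gives $b_{2d-2}(X)\ge r-d=\operatorname{rank}\operatorname{Cl}(X)$. We have $b_2(X)=\operatorname{rank}\operatorname{Pic}(X)$, since $\OO_X$ has no higher cohomology. By (H1), $b_2(X)=b_{2d-2}(X)$. So $\operatorname{Pic}(X)$ has finite index in $\operatorname{Cl}(X)$, and $X$ is simplicial by \cite[Proposition~4.2.7]{CLS}.
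\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $\varphi\colon M\to X$ be a morphism from an irreducible variety to a complete simplicial toric variety. Suppose that $\kappa\in\Sym^2H^2(X)$ maps to zero in $H^4(X)$. Then its image in $\Sym^2H^2(M)$ is a linear combination of products $[D]\cdot[D']$, where $D$ and $D'$ are disjoint effective Cartier divisors on $M$.
\end{lemma}

\begin{proof}
Replacing $X$ by an orbit closure, we may assume that $\varphi(M)$ meets the dense orbit. By the Stanley--Reisner presentation (\cite[Theorem~12.4.1]{CLS}), $\kappa$ is a combination of products of two disjoint torus invariant divisors. Suitable multiples of these divisors are Cartier, and they pull back to disjoint effective Cartier divisors on $M$.
\end{proof}

\subsection{Reduction to rank $2$}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The case $H=H_0$ is Corollary~\ref{cor:main}. Suppose that $H\ne H_0$ and that $\varphi\colon\Hess(x,H)\to X$ is such a morphism. We take $x$ as in \eqref{eq:x}. Since $H$ is $B$-stable, it contains $\mathfrak g_{-\alpha-\beta}$ for two adjacent simple roots. We label them so that $\langle\alpha,\beta^\vee\rangle=-1$. Let $J\subseteq I$ be the corresponding pair, put $H_1=H_0\oplus\mathfrak g_{-\alpha-\beta}$, and set
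\[
 M\coloneqq\Hess(x,H_1)\cap Q_J/B\subseteq\Hess(x,H).
\]
This is a regular Hessenberg variety for the adjoint group of $L_J$, and it is an irreducible threefold by (H1). As $\alpha+2\beta$ is not a root, its Hessenberg space is stable under the minimal parabolic subgroup of $\beta$. Hence $M$ is a $\P^1$-bundle $\pi\colon M=\P(E)\to M'$ over a surface, where $\P(E)$ denotes the lines in a vector bundle $E$ of rank $2$. The relative tangent bundle is $\OO(2)\otimes\pi^*\det E\cong\LB_\beta$.

Let $\kappa\in\Sym^2(\Lambda\otimes\Q)$ be a $W$-invariant positive definite quadratic form. It maps to zero in $H^4(G/B)$. Since $\varphi^*$ is an isomorphism, Lemmas~\ref{lem:simplicial} and~\ref{lem:disjoint} show that its image in $\Sym^2H^2(M)$ is a combination of products $[D]\cdot[D']$ of disjoint effective Cartier divisors. We regard this as an identity of quadratic functions on $H_2(M)$ and evaluate it on a fiber of $\pi$. As $\kappa(\beta^\vee)\ne0$, there is such a pair $D,D'$ in which both divisors have positive degree on the fibers.

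After passing to multiples, we may write $\OO(D)=\OO(k)\otimes\pi^*\mathcal N$ and $\OO(D')=\OO(k)\otimes\pi^*\mathcal N'$ with $k>0$. On each fiber, $D$ and $D'$ are given by binary forms of degree $k$ without a common zero. Their resultant is therefore a nowhere vanishing section of $(\det E)^{-k^2}\otimes(\mathcal N\otimes\mathcal N')^k$. It follows that
\[
 \OO(kD+kD')\cong(\OO(2)\otimes\pi^*\det E)^{k^2}\cong\LB_{k^2\beta}.
\]
However, we show in the Appendix (Lemma~B) that no positive power of $\LB_\beta$ has a non-zero section on $M$. This is a contradiction.
\end{proof}

\begin{remark}
The cohomology ring alone does not detect this obstruction. In type $C_2$, let $H=H_1$ and let $x$ be regular semisimple. Then $M'$ is a smooth quadric in $\P^3$, and $E$ has fiber $v^\perp/v$ at $[v]$. Hence
\[
 H^*(M)=\Q[a,b,\xi]/(a^2,\ b^2,\ \xi^2+(a+b)^2).
\]
The last relation may be replaced by $(\xi+a-b)(\xi-a+b)$. So this is the cohomology ring of the smooth toric variety $\P(\OO(1,-1)\oplus\OO(-1,1))$ over $\P^1\times\P^1$.
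\end{remark}

\section{Other morphisms to toric varieties}
In this section, $G$ is simple of adjoint type, $x$ is as in \eqref{eq:x}, and $Y=\Hess(x,H_0)$. We ask whether another morphism can improve the coefficients in Corollary~\ref{cor:main}.

\begin{theorem}\label{thm:primes}
Let $p$ be a prime. If a morphism from $Y$ to a complete toric variety induces an isomorphism on $H^*(-;\F_p)$, then $p$ does not divide $|W_K|/\det C_K$. Conversely, if $Y$ is the Peterson variety and $p$ does not divide $|W|/\det C$, then such a morphism exists.
\end{theorem}

\subsection{Divisibility of the degree}
For $J\subseteq I$, put $Y^J\coloneqq Y\cap Q_J/B$. This is the Hessenberg variety of $L_J$ for the regular element $s+e_{K\cap J}$, so it is irreducible of dimension $|J|$. In particular, $Y^K$ is the Peterson variety of $L_K$.

\begin{proposition}\label{prop:degree}
Let $\varphi\colon Y\to X$ be a morphism to a complete toric variety which is an isomorphism on rational cohomology. Then the degree of $Y^K\to\varphi(Y^K)$ is divisible by $|W_K|/\det C_K$.
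\end{proposition}

\begin{proof}
We may assume $n\ge2$ and $K\ne\emptyset$. By Lemma~\ref{lem:simplicial}, $X$ is simplicial and $\varphi$ is finite and surjective. So $Y$ inherits rational Poincar\'e duality from $X$.

\emph{Step 1: the divisors $Y^{I-\{i\}}$ come from $X$.}
Write $Y_i=Y^{I-\{i\}}$. The zero set of $q_i$ maps to a finite subset of $G/Q_{I-\{i\}}$, so $Y_i$ is one of its connected components. Let $E_i$ be the part of the Cartier divisor $\dv(q_i)$ supported on $Y_i$. In $H^2(Y_i;\Q)$ we have
\[
 [E_i]=\alpha_i=\sum_{j\ne i}\langle\alpha_i,\alpha_j^\vee\rangle\varpi_j .
\]
The coefficients are non-positive, and one of them is negative since $G$ is simple. Each $\varpi_j$ $(j\ne i)$ is the class of a globally generated line bundle which has degree $1$ on the curve $Q_{\{j\}}/B\subseteq Y_i$. Hence $E_i\cdot h^{n-2}\cdot Y_i<0$ for an ample class $h$.

It follows that an effective $(n-1)$-cycle which is homologous to a multiple of $Y_i$ is supported on $Y_i$. Indeed, otherwise the sum $\Theta$ of its other components would be homologous to a positive multiple of $Y_i$, whereas $E_i\cdot h^{n-2}\cdot\Theta\ge0$.

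Put $D_i\coloneqq\varphi(Y_i)$, and let $D$ be a translate of $D_i$ by the torus of $X$. By the projection formula and the injectivity of $\varphi_*$, the cycle of $\varphi^*D$ is homologous to a positive multiple of $Y_i$. So $\varphi^{-1}(D)=Y_i$, and $D=D_i$. Thus $D_i$ is a torus invariant prime divisor with preimage $Y_i$. By Poincar\'e duality, $\varphi^*[D_i]$ is a positive multiple of $[E_i]$.

\emph{Step 2: a formula for the degree.}
The orbit closure $\bigcap_{i\notin K}D_i$ has preimage $Y^K$. For $k\in K$, the divisor $E_k$ restricts to $\dv(q_k)$ on $Y^K$, since $e_K$ has a single zero on each partial flag variety of $L_K$. We restrict to these subvarieties and change notation. Now $Y$ is the Peterson variety of a semisimple group of rank $n$, and $\varphi$ is a finite surjection onto a complete simplicial toric variety $X$. There are torus invariant prime divisors $D_i$ $(i\in I)$ with
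\[
 \varphi^{-1}(D_i)=\{q_i=0\},\qquad\varphi^*[D_i]=c_i\alpha_i\quad(c_i\in\Q_{>0}).
\]

The $\Q$-Cartier divisor $\varphi^*D_i-c_i\dv(q_i)$ has class zero, and it misses the open subset $N\dot w_0B/B\cong\C^n$. On a resolution of the rational variety $Y$, a multiple of it is the divisor of a function. This function is a unit on $\C^n$, hence constant. Therefore
\begin{equation}\label{eq:divisors}
 \varphi^*D_i=c_i\dv(q_i)\quad\text{on the normalization of $Y$}.
\end{equation}

The $D_i$ meet at $\varphi(B/B)$, so their primitive ray vectors $\rho_i$ span a maximal cone. Let $a$ be the index of the sublattice which they generate. Then $\prod_iD_i=1/a$ (\cite[Sect.~12.5]{CLS}). By (H1) and (H2), the class of $Y$ in $G/B$ is the product of the non-simple positive roots. So $\int_Y\prod_i\alpha_i$ is the Euler characteristic $|W|$ of $G/B$, and
\[
 \deg\varphi=|W|\cdot a\prod_ic_i .
\]
For a character $m$ of the torus of $X$, put $\theta(m)\coloneqq\sum_ic_i\langle m,\rho_i\rangle\alpha_i$. Relative to the root lattice, the image of $\theta$ has covolume $a\prod_ic_i$, and the weight lattice has covolume $1/\det C$. It therefore suffices to show that each $\mu=\theta(m)$ lies in the weight lattice.

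\emph{Step 3: integrality.}
Let $Y^-\coloneqq\{u\in U^-\mid uB\in Y\}$, and regard the $q_i$ as functions on this open subset of $Y$. Choose $k>0$ so that $k\mu=\sum_im_i\alpha_i$ with $m_i\in\Z$, and put $q^{k\mu}=\prod_iq_i^{m_i}$. Conjugation by the sum of the positive coroots grades $\C[Y^-]$, and the $q_i$ are homogeneous. The normalization of $\C[Y^-]$ is a non-negatively graded domain whose part of degree zero is $\C$. By \eqref{eq:divisors}, the function $(\varphi^*\chi^m)^k/q^{k\mu}$ is a unit at its vertex. Clearing denominators and comparing the lowest homogeneous components, we find that $q^{k\mu}$ is a $k$-th power in the field $\C(Y)$.

By Lemma~A\,(2), the function $\prod_j\delta_j^{k\langle\mu,\alpha_j^\vee\rangle}$ is then a $k$-th power in $\C(N)$. By Lemma~A\,(3), its order along a suitable prime divisor is $k\langle\mu,\alpha_j^\vee\rangle$. Hence $\langle\mu,\alpha_j^\vee\rangle\in\Z$ for all $j$.
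\end{proof}

\subsection{Proof of Theorem~\ref{thm:primes}}
Suppose that $\varphi$ is an isomorphism mod $p$. The homology of its mapping cone is finitely generated, so $\varphi$ is also a rational isomorphism. By (H1), $Y^K$ is a closed union of cells of a paving by affine spaces, so its fundamental class is non-zero in $H_*(Y;\F_p)$. The image of this class is non-zero as well. Hence the degree of $Y^K\to\varphi(Y^K)$ is prime to $p$, and the first claim follows from Proposition~\ref{prop:degree}.

Now let $Y$ be the Peterson variety. If $p$ does not divide $|W|$, we take $\Psi$. By the list of the orders of Weyl groups, $p$ divides $|W|$ but not $|W|/\det C$ only in type $A_{p-1}$. So we assume this type.

Let $\Psi\colon Y\to X=X(P_I)$ be as in Corollary~\ref{cor:main}, with $P=\conv(W\lambda)$. The dominant faces are the $F=\conv(W_J\lambda)$, and $Y_F\cong\C^{|J|}$. The complement $X-X_P$ is the union of the divisors whose ray vectors are the negatives of the fundamental coweights $\varpi_i^\vee$. Let $\widehat X$ be the toric variety with the same fan whose character lattice is the weight lattice $\widehat\Lambda$, and let $\pi\colon\widehat X\to X$ be the natural map. Then $\pi^{-1}(X_P)=\C^n$, and $\Psi=\pi\circ\delta$ on $Y_P=N$. Since $p$ is prime and $\langle\varpi_j,\varpi_i^\vee\rangle\equiv-ij/p$ modulo $\Z$, we have
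\begin{equation}\label{eq:nonzero}
 \langle\mu,\varpi_i^\vee\rangle\ne0\qquad(\mu\in\widehat\Lambda-\Lambda,\ i\in I).
\end{equation}
Hence corresponding orbits over $X-X_P$ have the same character lattices, and $\pi$ is a homeomorphism over $X-X_P$.

Let $X_\sigma\subseteq X$ be an affine toric chart, and let $\mathcal A$ be the coordinate ring of $\Psi^{-1}(X_\sigma)$. Let $\chi^\mu$ be a monomial which is regular on $\pi^{-1}(X_\sigma)$, and consider $\delta^*\chi^\mu\in\C(Y)$. If $\mu\in\Lambda$, it lies in $\mathcal A$. Otherwise its $p$-th power lies in $\mathcal A$, and by \eqref{eq:nonzero} this power vanishes on $Y-N$, which contains the non-normal locus. So all sufficiently high powers of $\delta^*\chi^\mu$ lie in the conductor, and hence in $\mathcal A$.

Let $[\ell]$ denote the endomorphism of a toric variety extending $t\mapsto t^\ell$. Apply the last paragraph to finitely many generators on each chart. For a large $\ell$ prime to $p$, we find that $[\ell]\circ\delta$ extends to a morphism $\varphi\colon Y\to\widehat X$ with $\pi\circ\varphi=[\ell]\circ\Psi$.

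The preimage of the stratum $\pi^{-1}(X_F)$ is $Y_F$. On this stratum, $\varphi$ has degree $\ell^n(p-1)!$ if $F=P$, and degree $\ell^{|J|}|W_J|$ otherwise. All these degrees are prime to $p$. For each stratum of $\widehat X$, the group $H_c^*(-;\F_p)$ is concentrated in the top degree; for $F\ne P$ this follows from Lemma~\ref{lem:affine}. Hence $\varphi$ is an isomorphism on $H_c^*(-;\F_p)$ of each stratum. The five lemma completes the proof, as in Theorem~\ref{thm:main}.\qed

\section{Appendix}
We first study the map $\delta$ of \eqref{eq:delta}. Let $G$ be simply connected and semisimple, let $Y=\Hess(e,H_0)$, and let $Y^-=\{u\in U^-\mid uB\in Y\}$. Both $Y^-$ and $N\cong N\dot w_0B/B$ are dense open subsets of $Y$. The formula in (2) below is Kostant's (\cite[Theorem~27]{Ko96}, cf.\ \cite[Remark~6.3]{AZ}), and (3) is familiar from the Toda lattice (cf.\ \cite{FH}).

\begin{lemmaA}
\begin{itemize}
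\item[$(1)$] The map $\delta$ is finite and surjective of degree $|W|/\det C$.
\item[$(2)$] In $\C(Y)$, the function $q_i|_{Y^-}$ is a non-zero constant multiple of $\prod_j\delta_j^{-\langle\alpha_i,\alpha_j^\vee\rangle}$.
\item[$(3)$] For each $j$, there is a prime divisor of $N$ along which $\delta_j$ has order $1$ and the other $\delta_i$ have order $0$.
\end{itemize}
\end{lemmaA}

\begin{proof}
For (2), write $u\dot w_0=u^-b$ with $u\in N$, $u^-\in Y^-$ and $b\in B$. Then $\delta_j(u)=\varpi_j(b)$, and $\alpha_i(b)q_i(u^-)=q_i(\dot w_0)$ is a non-zero constant.

For (1), let $\gamma$ be the sum of the positive coroots. Conjugation by $\gamma$ gives positive gradings of $\C[N]$ and $\C[Y^-]$, for which the $\delta_i$ and the $q_i$ are homogeneous of positive degree. The $\gamma$-fixed points of $Y$ are the $\dot w_JB$, and $\Delta_{\varpi_i}(\dot w_J)=0$ exactly when $i\in J$ (\cite[Sect.~5]{AZ}). So the common zero set of the $\Delta_{\varpi_i}$ on $Y$ is a closed $\gamma$-stable set with the single fixed point $\dot w_0B$. The closure of a non-trivial orbit has two fixed points, so this set is a point. Hence $\delta^{-1}(0)=\{1\}$, and $\delta$ is finite and surjective.

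By (H1) and (H2), $\C[Y^-]$ is a complete intersection. Its quotient by the $q_i$ is the coordinate ring of the zero scheme of the vector field $e$ on $G/B$. This scheme is supported at one point, and its length is the Euler characteristic $|W|$. Therefore $\C[Y^-]$ is free of rank $|W|$ over $\C[q_i\mid i\in I]$. The monomial map in (2) has degree $\det C$, so $\det C\cdot\deg\delta=|W|$.

For (3), choose $u\in N$ at which $\delta_j$ vanishes and no other $\delta_i$ does. Then $g=u\dot w_0$ lies in $U^-\dot s_jB$. The derivative of $\delta_j(\exp(te)u)$ at $t=0$ is the coefficient of $v_{\varpi_j}$ in $egv_{\varpi_j}=ge_j^-v_{\varpi_j}$. The vector $e_j^-v_{\varpi_j}$ is non-zero of weight $s_j\varpi_j$. Since $g\in U^-\dot s_jB$, this coefficient is non-zero.
\end{proof}

We next prove the vanishing used for Theorem~\ref{thm:converse}.

\begin{lemmaB}
Let $G$ be simple of adjoint type and of rank $2$, with simple roots $\alpha,\beta$ such that $\langle\alpha,\beta^\vee\rangle=-1$. Let $H_1=H_0\oplus\mathfrak g_{-\alpha-\beta}$, and let $x$ be regular. Then $H^0(\Hess(x,H_1),\LB_{m\beta})=0$ for all $m>0$.
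\end{lemmaB}

\begin{proof}
Let $\gamma$ be the cocharacter with $\langle\alpha,\gamma\rangle=\langle\beta,\gamma\rangle=1$. The element $x$ is conjugate to $e+s$ for some $s\in\mathfrak t$. The elements $e+ts$ $(t\in\C)$ are regular, and $\Ad_{\gamma(t)}(e+ts)=t(e+s)$ for $t\ne0$. By (H1) and (H2), the varieties $\Hess(e+ts,H_1)$ are cut out by regular sections of one vector bundle, so they form a flat family. By semicontinuity, we may assume $x=e$.

Let $Q$ be the minimal parabolic subgroup of $\beta$. Then $M=\Hess(e,H_1)$ is the preimage of an irreducible surface $M'\subseteq G/Q$. The stabilizer of $\dot w_0Q$ in $U$ is a simple root subgroup, which meets $N$ trivially. So the $N$-orbit of $\dot w_0Q$ is dense in $M'$. Suppose that $\LB_{m\beta}$ has a non-zero section on $M$. By the Lie--Kolchin theorem, there is a non-zero $N$-invariant section $\sigma$ with $\sigma(\gamma(t)g)=t^d\sigma(g)$ for some $d\in\Z$. We determine $d$ by looking at two places.

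First, the polynomial $\phi(c)\coloneqq\sigma(\dot w_0\exp(cf_\beta))$ is non-zero by the density above. It satisfies $\phi(tc)=t^{d+m}\phi(c)$. So $d+m\ge0$.

Second, let $O$ be the set of those $u$ in the unipotent radical of the parabolic subgroup opposite to $Q$ for which $uQ\in M'$. Put $\tau(u)\coloneqq\sigma(u\dot s_\beta)$ for $u\in O$. If $\tau$ were zero, the closure of the surface $O\dot s_\beta B/B$ would be a component of the zero set of $\sigma$. It would then be $N$-stable, so it would contain the unique $N$-fixed point $B/B$. This is impossible, since it lies in $\overline{B^-\dot s_\beta B/B}$. Thus $\tau\ne0$. We have
\[
 \tau(\gamma(t)u\gamma(t)^{-1})=t^{d+m}\tau(u),
\]
and the left side tends to $\tau(1)$ as $t\to\infty$. Hence $d+m=0$, and both $\phi$ and $\tau$ are non-zero constants.

On each fiber of $M\to M'$, the section $\sigma$ is a binary form of degree $2m$. The locus in $M'$ where this form is zero is closed and $N$-stable. It misses the unique fixed point because $\tau(1)\ne0$, so it is empty. The locus where the form is a power of a linear form is closed. It contains the dense orbit because $\phi$ is constant, so it is all of $M'$. Therefore the zero set $D$ of $\sigma$ maps bijectively, hence homeomorphically, onto $M'$.

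By (H3), we obtain $b_2(D)=b_2(M')=b_2(M)-1\le1$. As $D$ is a projective surface, $H^2(D;\Q)=\Q h$ with $h^2\ne0$. The restriction $\Lambda\otimes\Q\to H^2(D;\Q)$ thus has the form $\mu\mapsto\langle\mu,v\rangle h$, where $v$ is a non-zero rational cocharacter. A $W$-invariant positive definite quadratic form $\kappa$ vanishes in $H^4(G/B;\Q)$, but it restricts to $\kappa(v)h^2\ne0$. This is a contradiction.
\end{proof}

\end{document}
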